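\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.~}}

\title{Sharp conditions for positivity and extinction in a stochastic heat equation with non-locally Lipschitz coefficients}
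\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonnegative solutions of
$\partial_tu=\frac12\partial_x^2u+b(u)+\sigma(u)\dot W$ on the torus, where
$\dot W$ is space-time white noise and $b,\sigma$ vanish at zero without being
Lipschitz there. Put $\lambda(z)=1+b^-(z)/z+(\sigma(z)/z)^4$. Under mild
regularity assumptions, all nonzero solutions are strictly positive at all
positive times if and only if $\int_0\ud z/(z\lambda(z))=\infty$. Otherwise
they can die out in finite time. The zeros of the initial condition disappear
instantly if and only if $\int_0\ud z/(z\sqrt{\lambda(z)})=\infty$, and we prove
well-posedness throughout this larger range. For
$b(u)=-u|\log u|^{A_1}$ and $\sigma(u)=u|\log u|^{A_2}$ near zero, the two
conditions are $A_1\vee4A_2\le1$ and $A_1\vee4A_2\le2$. On the real line we
prove the criterion for the compact support property proposed by Han, Kim and
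Yi.
\end{abstract}

\section{Introduction}

This paper concerns the stochastic heat equation (SHE)
\begin{equation}\label{E:SHE}
 \frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+b(u)+\sigma(u)\dot W
\end{equation}
on the torus $\T=\R/\mathbb Z$, with space-time white noise $\dot W$ and a
bounded continuous initial condition $u_0\ge0$. Throughout,
$b,\sigma:[0,\infty)\to\R$ are continuous and
\begin{equation}\label{E:Standing}
 b(0)=\sigma(0)=0,\qquad |b(z)|+|\sigma(z)|\le K(1+z).
\end{equation}
Solutions are nonnegative, continuous and mild in the sense of
Walsh~\cite{Wal}; see Definition~\ref{D:Sol}.

For Lipschitz coefficients, strict positivity goes back to Mueller~\cite{Mue}
and Shiga~\cite{Shi}. For $\sigma(z)=z^\gamma$ with $\gamma<1$, solutions on
$\R$ instead preserve compact support~\cite{MP,Shi,Kry}, and may even acquire
it instantly~\cite{HKY2}. The transition occurs for logarithmic corrections of
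linear coefficients. Han, Kim and Yi~\cite{HKY} considered $b\equiv0$ on $\R$,
with monotonicity assumptions on $\sigma$. For $\sigma(z)=z|\log z|^{A_2}$ near
zero, they proved strict positivity when $A_2<1/4$ and the compact support
property when $A_2>5/2$. On heuristic grounds they proposed
\begin{equation}\label{E:HKY}
 \sum_k\left(\frac{e^{-k}}{\sigma(e^{-k})}\right)^2<\infty
\end{equation}
as the critical condition for the latter.

Our starting point is the work of Chen, Huang and Tao~\cite{CHT} on $\T$. Their
coefficients are locally Lipschitz on $(0,\infty)$ and satisfy
\begin{equation}\label{E:CHT}
 |b(z)|=O\big(z|\log z|^{A_1}\big),\qquad |\sigma(z)|=O\big(z|\log z|^{A_2}\big)
 \qquad\text{as }z\downarrow0.
\end{equation}
For $A_1<1$ and $A_2<1/4$, their Theorem~3.1 gives a global solution. If
$\inf u_0>0$, it also gives uniqueness, strict positivity and a comparison
principle. For $A_1=1$ they obtain existence under further conditions on $b$.
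The pathwise uniqueness theorems of~\cite{MyP,LXY} allow much rougher $\sigma$,
but require a Lipschitz drift and a H\"older modulus for $\sigma$, and do not
address positivity.

\bigskip

We determine the exact thresholds. They are integral tests for
\begin{equation}\label{E:lambda}
 \lambda(z)=1+\frac{b^-(z)}{z}+\left(\frac{\sigma(z)}{z}\right)^4 ;
\end{equation}
see Theorems~\ref{T:Main} and~\ref{T:Converse} and Corollary~\ref{C:Tri}. As an
illustration, take $u_0\not\equiv0$,
\[
 b(z)=-z\big(\log(e+1/z)\big)^{A_1},\qquad
 \sigma(z)=z\big(\log(e+1/z)\big)^{A_2},\qquad A=A_1\vee4A_2,
\]
with $A_1,A_2\ge0$. There are three regimes.
\begin{itemize}
\item If $A\le1$, the solution is unique and strictly positive for all $t>0$.
\item If $1<A\le2$, the solution is unique. It is strictly positive up to an
almost surely finite time, at which it vanishes at all points simultaneously.
\item If $A>2$, every solution dies out in finite time. An interval on which
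$u_0$ vanishes is not filled instantly.
\end{itemize}
In particular, the theorem of~\cite{CHT} holds at the endpoints $A_1=1$ and
$A_2=1/4$, and its positivity statement is false beyond either of them. Strict
positivity needs neither $\inf u_0>0$, nor local Lipschitz continuity, nor any
rate for $b^+$ at zero. Uniqueness extends to all $u_0\ge0$ under a one-sided
condition on $b$, and we show by an example that this condition cannot be
omitted. On $\R$, we prove that~\eqref{E:HKY} is necessary and sufficient, so
the critical exponent for compact support is $A_2=1/2$.

The two tests are those of Kalashnikov~\cite{Kal} for the deterministic equation
with absorption $z\lambda(z)$. The fourth power in~\eqref{E:lambda} reflects the
decay rate $\beta^4/24$ of the linear equation with $\sigma(z)=\beta z$;
see~\cite{ACQ}. We need two estimates of this order for nonlinear $\sigma$. The
first is a bound on negative moments. Its stopping-time scheme descends
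from~\cite{Mue,MN}, but we apply it to a single heat-kernel average instead of
the spatial infimum. The second is a decay estimate for the square root of a
local average of $u$. It is a Lyapunov-function form of the fractional moment
method for directed polymers (see~\cite{Lac}). The argument of~\cite{KKMS},
which uses the total mass, gives only the order $\beta^2$. We apply both
estimates along doubly exponential levels, where union bounds cost only a
constant factor in the time scale. This is what gives the endpoints.

Section~\ref{S:Prelim} contains the two estimates, and Section~\ref{S:Main} the
main results with their proofs. Section~\ref{S:Two} treats the real line and the
example of nonuniqueness. Standard facts are collected in
Appendix~\ref{S:App}.

\paragraph{Notation}
We write $b^\pm=\max(\pm b,0)$, and $\|\cdot\|_p$ is the $L^p(\Omega)$ norm. The
domain $D$ is $\T$ or $\R$, and functions on $\T$ are identified with periodic
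functions on $\R$. Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$. The heat kernel
$G_t$ on $D$ is $p_t$ or its periodization, and $G_t\phi=p_t*\phi$. For
$0<z\le1$, define
\[
 \lambda^*(z)=1+\sup_{y>0}\left[\frac{b^-(y)}{y+z}+\Big(\frac{\sigma(y)}{y+z}\Big)^4\right],
 \qquad \lambda_*(z)=\inf_{0<y\le z}\lambda(y).
\]
Both envelopes are finite, nonincreasing and at least $1$. For a function
$F\ge1$, put
\[
 I(F)=\int_0^1\frac{\ud z}{zF(z)}=\int_0^\infty\frac{\ud h}{F(e^{-h})}.
\]
Let $\omega(z)=Kz\log(e+1/z)$, where $K$ may be enlarged freely. This function is
concave and increasing. Some statements assume
\begin{equation}\label{E:B}
 b(z)\le\omega(z)\qquad\text{for all }z\ge0.
\end{equation}

\section{Preliminary estimates}\label{S:Prelim}

In this section $D$ is either $\T$ or $\R$. We work on a filtered probability
space that satisfies the usual conditions and carries a space-time white noise
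$W$ relative to $(\calF_t)$. The filtration may be larger than that of $W$.

\begin{definition}\label{D:Sol}
A nonnegative, continuous, adapted random field $u$ on $[0,\infty)\times D$ is
\emph{admissible} if $\sup_{t\le T,\,x}e^{-|x|}u(t,x)<\infty$ a.s.\ for all $T$,
and
\begin{equation}\label{E:Mild}
 u(t,x)=G_tu_0(x)+\int_0^t\!\!\int_DG_{t-q}(x-y)\big[f(q,y)\ud y\ud q+g(q,y)W(\mathrm dq,\mathrm dy)\big]
\end{equation}
for predictable $f,g$ with $|f|+|g|\le K(1+u)$. It is a \emph{solution}
of~\eqref{E:SHE} if $f=b(u)$ and $g=\sigma(u)$.
\end{definition}

The next lemma is standard; its proof is recalled in the appendix.

\begin{lemma}\label{L:Mom}
Let $u$ be admissible, $T>0$ and $p\ge2$.

\noindent(1) For $t\le T$, we have $\|u(t,x)\|_p\le C(1+G_tu_0(x))$ with
$C=C(p,T,K)$.

\noindent(2) Let $J$ be a bounded interval. The $\frac15$-H\"older seminorm of
$\xi(t,x)=u(t,x)-G_tu_0(x)$ on $[0,T]\times J$ has $p$-th moment bounded in terms
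of $p$, $T$, $K$, $|J|$ and an upper bound for $u_0$.
\end{lemma}

We use two consequences of the stochastic Fubini theorem. First, for fixed
$(t,x)$, almost surely for all $r\le t$,
\begin{equation}\label{E:Semi}
 G_{t-r}u(r)(x)=G_tu_0(x)+\int_0^r\!\!\int_DG_{t-q}(x-y)\big[f\ud y\ud q+g\,W(\mathrm dq,\mathrm dy)\big].
\end{equation}
Second, the equation holds in weak form against smooth, exponentially decaying
test functions.

\begin{proposition}\label{P:Neg}
Let $u$ be admissible. Suppose that $f\ge-\Lambda(u+\eps)$ and
$g^4\le\Lambda(u+\eps)^4$ for some constants $\eps>0$ and $\Lambda\ge1$. For each
$p\ge2$ there is $c_p$, depending only on $p$, such that for all $0\le s<t$ and
$x\in D$,
\[
 \E\left[\left(\frac{G_{t-s}u(s)(x)+\eps}{u(t,x)+\eps}\right)^p\right]\le2^{p+2}e^{c_p\Lambda(t-s)}.
\]
\end{proposition}

\begin{proof}
For $s\le r\le t$, put
\[
 V=e^{\Lambda(r-s)}(u+\eps),\qquad a=e^{\Lambda(r-s)}\big(f+\Lambda(u+\eps)\big)\ge0,\qquad
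 \tilde g=e^{\Lambda(r-s)}g,
\]
so that $\tilde g^2\le\sqrt\Lambda\,V^2$. Let $\psi_r(y)=G_{t-r}(x-y)$ and
$M_r=G_{t-r}V(r)(x)\ge\eps$. By~\eqref{E:Semi} and the product rule,
\begin{equation}\label{E:MAN}
 M_r=M_s+A_r+N_r,\qquad A_r=\int_s^r\!\!\int\psi_qa\ud y\ud q,\qquad
 N_r=\int_s^r\!\!\int\psi_q\tilde g\,W(\mathrm dq,\mathrm dy).
\end{equation}
Extend $M,A,N$ as constants after time $t$. Define $\delta$ by
$\sqrt{\Lambda\delta}=2^{-p}/1280$.

\step{1} Let $s\le S\le S'\le S+\delta$ be stopping times with
$A_{S'}-A_S\le M_S$. We claim that
\begin{equation}\label{E:BMO}
 \E\big[(N_{S'}-N_S)^2\,\big|\,\calF_S\big]\le80\sqrt{\Lambda\delta}\,M_S^2 .
\end{equation}
We may assume $S'\le t$. Fix $F\in\calF_S$, and let
$\mathcal Q=\E[\one_F\int_S^{S'}\!\int\psi_r^2\tilde g^2\ud y\ud r]$. This is
finite by Lemma~\ref{L:Mom}. Apply~\eqref{E:MAN} with $(r,y)$ in place of
$(t,x)$. On $F\cap\{S<r\le S'\}$ it gives $V(r,y)=H(r,y)+Z(r,y)$, where
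\begin{align*}
 H(r,y)&=G_{r-S}V(S)(y)+\int_S^rG_{r-q}a(q)(y)\ud q,\\
 Z(r,y)&=\int_s^r\!\!\int\one_F\one_{\{S<q\le S'\}}\one_{\{q>r-\delta\}}G_{r-q}(y-z)\tilde g(q,z)W(\mathrm dq,\mathrm dz).
\end{align*}
The kernel $\kappa$ of Lemma~\ref{L:Bridge} satisfies
$\int_q^{(q+\delta)\wedge t}\kappa(q,r)\ud r\le5\sqrt\delta$. Hence It\^o's
isometry and that lemma give
\[
 \int_s^t\!\!\int\psi_r^2\,\E[Z(r,y)^2]\ud y\ud r\le5\sqrt\delta\,\mathcal Q.
\]
Let $\mu$ be the sum of an atom of mass $M_S$ at $S$ and the measure
$\mathrm dA$ on $(S,S']$. Its total mass is at most $2M_S$. By Minkowski's
inequality and Lemma~\ref{L:Bridge},
$\|\psi_rH(r)\|_{L^2(D)}\le\int_{[S,r)}\kappa(q,r)^{1/2}\mu(\mathrm dq)$. The
Cauchy--Schwarz inequality then gives
\[
 \int_S^{S'}\|\psi_rH(r)\|_{L^2(D)}^2\ud r\le5\sqrt\delta\,(2M_S)^2.
\]
Since $\tilde g^2\le2\sqrt\Lambda(H^2+Z^2)$, we obtain
$\mathcal Q\le40\sqrt{\Lambda\delta}\,\E[\one_FM_S^2]+10\sqrt{\Lambda\delta}\,\mathcal Q$.
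The last term is at most $\mathcal Q/2$, and~\eqref{E:BMO} follows.

\step{2} Let $S_0=s$, and let $S_{j+1}$ be the first $r\ge S_j$ at which one of
the following holds:
\[
 \text{(i) }N_r-N_{S_j}=-\tfrac12M_{S_j},\qquad
 \text{(ii) }A_r-A_{S_j}=M_{S_j},\qquad
 \text{(iii) }r=S_j+\delta.
\]
Always $M_{S_{j+1}}\ge\frac12M_{S_j}$, and in case (ii)
$M_{S_{j+1}}\ge\frac32M_{S_j}$. By~\eqref{E:BMO}, case (i) has conditional
probability at most $320\sqrt{\Lambda\delta}=2^{-p-2}$. Define $\nu$ by
$e^{\nu\delta}=2^{p+2}$. Summing over the three cases,
\[
 \E\Big[e^{-\nu(S_{j+1}-S_j)}\big(M_{S_j}/M_{S_{j+1}}\big)^p\,\Big|\,\calF_{S_j}\Big]
 \le\tfrac14+\big(\tfrac23\big)^p+\tfrac14<1.
\]
Thus $e^{-\nu(S_j-s)}(M_s/M_{S_j})^p$ is a nonnegative supermartingale. Since $A$
and $N$ are continuous and $M\ge\eps$, we have $S_j\to\infty$. Stop at the first
$j$ with $S_j\ge t$. For this index $S_j\le t+\delta$, so
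$\E[(M_s/M_t)^p]\le2^{p+2}e^{\nu(t-s)}$. Finally,
$M_t=e^{\Lambda(t-s)}(u(t,x)+\eps)$, and $\nu/\Lambda$ depends only on $p$.
\end{proof}

We now turn this bound into a pathwise statement.

\begin{proposition}\label{P:Pos}
Let $u$ be admissible, and let $\Lambda:(0,1]\to[1,\infty)$ be nonincreasing.
Suppose that $f\ge-\Lambda(z)(u+z)$ and $g^4\le\Lambda(z)(u+z)^4$ for all
$z\in(0,1]$.

\noindent(1) If $I(\sqrt\Lambda)=\infty$, then almost surely, for every $t>0$,
the function $u(t,\cdot)$ is either everywhere positive or identically zero.

\noindent(2) If $I(\Lambda)=\infty$ and $u_0\not\equiv0$, then almost surely
$u>0$ on $(0,\infty)\times D$.
\end{proposition}

For a solution of~\eqref{E:SHE}, the hypothesis holds with $\Lambda=\lambda^*$.

\begin{proof}
In this proof only, let $h_k=12^k$, $\eps_k=e^{-h_k}$ and
$\tau_k=h_k/(c_{182}\Lambda(\eps_{k+1}))$.

\step{1} Fix $Q=[1/n,n]\times[-n,n]$. We show that almost surely, for all large
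$k$ and all $(s,y),(t,x)\in Q$ with $0\le t-s\le\tau_k\wedge1$ and
$|x-y|^2\le h_k(t-s)$,
\begin{equation}\label{E:Harnack}
 u(s,y)\ge\eps_k\quad\Longrightarrow\quad u(t,x)\ge\eps_{k+1}.
\end{equation}
Write $\eps=\eps_k$, so that $\eps_{k+1}=\eps^{12}$. Consider the triples
$(s',t',x')\in(\eps^{60}\mathbb Z)^3$ with $0\le s'<t'\le n$, $t'-s'\le\tau_k$ and
$|x'|\le n+1$. There are $O(\eps^{-180})$ of them. By Proposition~\ref{P:Neg}
with $p=182$, the inequality
\begin{equation}\label{E:Grid}
 u(t',x')+\eps^{12}\ge\eps\,G_{t'-s'}u(s')(x')
\end{equation}
fails for a given triple with probability at most
$C\eps^{182}e^{h_k}=C\eps^{181}$. By the Borel--Cantelli lemma, it holds for all
triples once $k$ is large. Also, $u$ is a.s.\ $\frac15$-H\"older near $Q$.

Suppose that $u(s,y)\ge\eps$, with $k$ large. If $t-s\le\eps^{13}$, the two
points are within distance $\eps^6$, so $u(t,x)\ge\eps-O(\eps^{6/5})\ge\eps^{12}$.
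Otherwise, choose a triple with $s\le s'<t'\le t$ whose coordinates are within
$\eps^{60}$ of $s,t,x$. For $|z-y|\le\eps^7$ we have $u(s',z)\ge\eps/2$ and
$|x'-z|^2\le2h_k(t'-s')$. Hence
\[
 G_{t'-s'}u(s')(x')\ge\frac\eps2\cdot2\eps^7\cdot\frac{e^{-h_k}}{\sqrt{2\pi}}=\frac{\eps^9}{\sqrt{2\pi}}.
\]
Now~\eqref{E:Grid} and H\"older continuity give
$u(t,x)\ge\eps^{10}/\sqrt{2\pi}-O(\eps^{12})\ge\eps^{12}$.

\step{2} Work on the event where Step~1 holds for every $n$. By monotonicity of
$\Lambda$, the condition $I(\sqrt\Lambda)=\infty$ implies
$\sum\sqrt{h_k\tau_k}=\infty$. Put $\tau_k'=\tau_k\wedge h_k^{-1}$. Then
$\sum\tau_k'<\infty$ and $\sum\sqrt{h_k\tau_k'}=\infty$.

Let $t>0$ and $u(t,y)>0$, and let $x$ be arbitrary. Choose $Q$ containing $(t,x)$
and $(t,y)$ in its interior. By continuity, for large $m$ we have
$u(s,y)\ge\eps_m$ whenever $0\le t-s\le\sum_{k\ge m}\tau_k'$. Choose $N$ with
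$\sum_{k=m}^N\sqrt{h_k\tau_k'}\ge|x-y|$. Start at $(t-\sum_{k=m}^N\tau_k',y)$ and
apply~\eqref{E:Harnack} for $k=m,\dots,N$, with time steps $\tau_k'$, moving
towards $x$. This gives $u(t,x)\ge\eps_{N+1}$ and proves (1).

If $I(\Lambda)=\infty$, then $\sum(\tau_k\wedge1)=\infty$. Choose $y$ with
$u_0(y)>0$, so that $u(s,y)>0$ for small $s>0$. Finitely many applications
of~\eqref{E:Harnack} with $x=y$ show that $u(t,y)>0$ for any $t>s$. Since
$I(\sqrt\Lambda)\ge I(\Lambda)$, part (1) completes the proof.
\end{proof}

The last estimate of this section goes in the opposite direction. Let $B=64000$.
From now on,
\begin{equation}\label{E:Scales}
 h_k=2^k,\quad\eps_k=e^{-h_k},\quad
 \ell_k=\frac{\sqrt{\lambda_*(\eps_k)}}{2B}\wedge h_k^2,\quad
 \tau_k=\frac{100h_k}{\ell_k^2},\quad\rho_k=\frac{400h_k}{\ell_k}.
\end{equation}
Since $\lambda_*$ is monotone,
\begin{equation}\label{E:Sums}
 I(\lambda_*)<\infty\ \Longrightarrow\ \sum\tau_k<\infty,\qquad\quad
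 I(\sqrt{\lambda_*})<\infty\ \Longrightarrow\ \sum\rho_k<\infty.
\end{equation}
Call a point $(t,x)$ \emph{$k$-quiet} if both of the following hold:
\begin{itemize}
\item $u\le\eps_k$ on $[(t-2\tau_k)^+,t]\times[x-2\rho_k,x+2\rho_k]$;
\item either $t\ge2\tau_k$, or $u_0\le\eps_k^{100}$ on $[x-2\rho_k,x+2\rho_k]$.
\end{itemize}

\begin{proposition}\label{P:Decay}
Assume~\eqref{E:B} and $I(\lambda_*)<\infty$. Let $u$ be a solution, $T>0$, and
$J$ an interval of length one. For $k\ge k_0$ there is an event $\Omega_k$ with
$\P(\Omega_k^c)\le C\eps_k$, on which every $k$-quiet point of $[0,T]\times J$
satisfies $u(t,x)\le\eps_{k+1}$. The constants $k_0$ and $C$ depend only on $T$,
$b$, $\sigma$ and an upper bound for $u_0$.
\end{proposition}

\begin{proof}
Drop the index $k$, and put $\eta=\eps^{100}$. Since $h_k/\ell_k^2\to0$, for large
$k$ we have $\ell\ge8$ and
\begin{equation}\label{E:bplus}
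 b^+(z)\le K\log(e+1/\eta)\,(z+\eta)\le\ell^2(z+\eta)\qquad(z\ge0).
\end{equation}
Also $\lambda_*(\eps)-1\ge2B^2\ell^2$. Therefore, for each $z\in[0,\eps]$,
\begin{equation}\label{E:Alt}
 b^-(z)\ge B\ell^2z\qquad\text{or}\qquad\sigma(z)^2\ge B\ell z^2.
\end{equation}
Spatial integrals in this proof are over $\R$, even when $D=\T$. Fix $x_0$, and
define
\[
 R(x)=\tfrac\ell2e^{-\ell|x|},\qquad m=R*u+\eta,\qquad
 w(x)=e^{-\ell|x-x_0|/4},\qquad\Phi(t)=\int w\sqrt{m(t,\cdot)}.
\]
With primes denoting spatial derivatives,
\begin{equation}\label{E:m}
 m''=\ell^2(m-u-\eta),\qquad|m'|\le\ell m,\qquad|w'|\le\tfrac\ell4w,\qquad\int w\le1.
\end{equation}

\step{1} We bound the drift of $\Phi$. Use the weak form of the equation with
test function $p_\delta*R(x-\cdot)$, and let $\delta\downarrow0$. This shows that
$m(\cdot,x)$ is a semimartingale with drift $\frac12m''+R*b(u)$. Its quadratic
variation has density at least $R^2*\sigma(u)^2$. There is equality on $\R$, and
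on $\T$ periodizing $R$ only adds nonnegative terms. By It\^o's formula, the drift
of $\Phi$ is at most
\[
 \mathcal D=\int w\Big[\tfrac14m^{-1/2}m''+\tfrac12m^{-1/2}\,R*b(u)-\tfrac18m^{-3/2}\,R^2*\sigma(u)^2\Big].
\]
By~\eqref{E:m} and~\eqref{E:bplus}, the first term and the $b^+$ part of the
second contribute at most $\frac34\ell^2\Phi$. In the remaining terms, restrict
the convolutions to $|x-y|\le1/\ell$. There $R(x-y)\ge\ell/(2e)$,
$w(x)\ge e^{-1/4}w(y)$ and $m(x)\le e\,m(y)$. Since $e^{-15/4}/16>10^{-3}$,
\begin{equation}\label{E:D1}
 \mathcal D\le\tfrac34\ell^2\Phi-10^{-3}\int w\Big[m^{-1/2}b^-(u)+\ell m^{-3/2}\sigma(u)^2\Big].
\end{equation}
Put $v=u/m$, and note that $\min(v,v^2)\ge\frac14v-\frac1{64}$. By~\eqref{E:Alt},
the bracket in~\eqref{E:D1} is everywhere at least
\[
 B\ell^2\sqrt m\,\Big(\tfrac14v\one_{\{u\le\eps\}}-\tfrac1{64}\Big).
\]
Integration by parts and~\eqref{E:m} give
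\[
 \int wm^{-1/2}(u+\eta)=\Phi+\ell^{-2}\int\Big(w'm^{-1/2}m'-\tfrac12wm^{-3/2}(m')^2\Big)\ge\tfrac14\Phi.
\]
Thus $\int w\sqrt m\,v\one_{\{u\le\eps\}}\ge\frac14\Phi-\mathcal E$, where
$\mathcal E=\sqrt\eta+\eta^{-1/2}\int wu\one_{\{u>\eps\}}$. Substituting
into~\eqref{E:D1},
\begin{equation}\label{E:Lyap}
 \mathcal D\le\tfrac34\ell^2\Phi-3\ell^2\Phi+16\ell^2\mathcal E\le-\ell^2\Phi+16\ell^2\mathcal E.
\end{equation}

\step{2} Fix $t\le T$ and $U=[x_0-\rho,x_0+\rho]$. Assume that either $t\ge\tau$
or $u_0\le\eta$ on $U$. Let $s=(t-\tau)^+$, and let
$\theta=\inf\{r\ge s:\max_Uu(r,\cdot)>\eps\}$. Since $\int_{U^c}w\le\eta$,
Lemma~\ref{L:Mom} gives $\E[\mathcal E(r)\one_{\{r<\theta\}}]\le C\sqrt\eta$ for
$s\le r\le t$. The local martingales in Step~1 are square integrable, because
$m\ge\eta$. Stopping $e^{\ell^2r}\Phi(r)$ at $t\wedge\theta$ and
using~\eqref{E:Lyap}, we get
\[
 \E\big[\Phi(t)\one_{\{\theta\ge t\}}\big]\le e^{-\ell^2(t-s)}\E\Phi(s)+C\sqrt\eta\le C\sqrt\eta.
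\]
For the last inequality, if $t\ge\tau$ then $e^{-\ell^2(t-s)}=\eta$. Otherwise
$s=0$, and $R*w\le\frac43w$ gives
$\Phi(0)^2\le\int wm(0,\cdot)\le\eta+\frac43\int wu_0\le C\eta$.

By~\eqref{E:m}, $\Phi(t)\ge\sqrt{m(t,x_0)}/(2\ell)$. Also
$m(t,x_0)\ge\int_{|y-x_0|\le\eps^{16}}u(t,y)\ud y$ for large $k$. Markov's
inequality yields
\begin{equation}\label{E:Bad}
 \P\Big(u\le\eps\text{ on }[s,t]\times U,\ \int_{|y-x_0|\le\eps^{16}}u(t,y)\ud y\ge\eps^{18}\Big)
 \le C\ell\eps^{41}\le C\eps^{40}.
\end{equation}

\step{3} Let $J'$ be the $1$-neighborhood of $J$. Consider the $O(\eps^{-32})$
points of $(\eps^{16}\mathbb Z)^2$ in $[0,T]\times J'$ that satisfy the assumption
of Step~2. Let $\Omega_k$ be the event that none of the corresponding events
in~\eqref{E:Bad} occurs, and that the $\frac15$-H\"older seminorm of $\xi$ on
$[0,T]\times J'$ is at most $1/\eps$. Then $\P(\Omega_k^c)\le C\eps$.

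On $\Omega_k$, suppose that $(t,x)\in[0,T]\times J$ is $k$-quiet and
$u(t,x)>\eps^2$. Take a grid point $(t',x')$ with $0\le t'\le t$ whose coordinates
are within $\eps^{16}$ of $t$ and $x$. Since $\tau,\rho\ge h^{-3}$, this point
satisfies the assumption of Step~2, and $u\le\eps$ on its rectangle
in~\eqref{E:Bad}. Let $|y-x'|\le\eps^{16}$. Then
$\xi(t',y)\ge\xi(t,x)-O(\eps^{11/5})$. Moreover,
\[
 G_{t'}u_0(y)\ge G_tu_0(x)-O(h^3\eps^{16}).
\]
Indeed, if $t\ge2\tau$, the derivatives of $G_ru_0$ are $O(1/\tau)$ for
$r\ge\tau$. If $t<2\tau$, then $G_tu_0(x)\le\eta+Ce^{-\rho^2/\tau}=O(\eta)$. It
follows that $u(t',y)\ge\eps^2/2$ for all such $y$. So the event
in~\eqref{E:Bad} occurs at $(t',x')$, a contradiction.
\end{proof}

\section{Main result}\label{S:Main}

In this section $D=\T$. The extinction time of a solution is
$\zeta=\inf\{t\ge0:u(t,\cdot)\equiv0\}$.

\begin{theorem}\label{T:Main}
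Let $u_0\ge0$ be continuous and not identically zero.

\noindent(1) If $I(\lambda^*)=\infty$, then every solution is almost surely
strictly positive on $(0,\infty)\times\T$.

\noindent(2) If $I(\sqrt{\lambda^*})=\infty$ and~\eqref{E:B} holds, then every
solution is almost surely strictly positive on $(0,\zeta)\times\T$ and zero on
$[\zeta,\infty)\times\T$.

\noindent(3) Assume the hypotheses of (1) or of (2), and let $b,\sigma$ be locally
Lipschitz on $(0,\infty)$. Then there is a global solution $\bar u$, adapted to the
filtration of $W$, with the following comparison property. If
$(\tilde b,\sigma)$ satisfies~\eqref{E:Standing}, $\tilde b\le b$ and
$\tilde u_0\le u_0$, then every solution $\tilde u$ with data
$(\tilde b,\sigma,\tilde u_0)$ and noise $W$ satisfies $\tilde u\le\bar u$ a.s.

\noindent(4) In the setting of (3), $\bar u$ is the only solution if $\inf u_0>0$.
It is the only solution for every $u_0$ if
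\begin{equation}\label{E:OneSided}
 b(z')-b(z)\le\omega(z'-z)\qquad\text{for }0\le z\le z'\le1.
\end{equation}
\end{theorem}

\begin{theorem}\label{T:Converse}
Assume~\eqref{E:B}.

\noindent(1) Suppose that $I(\lambda_*)<\infty$. For all $T,\delta>0$ there is
$a>0$ such that every solution with $u_0\le a$ satisfies
$\P(\zeta\le T)\ge1-\delta$. If in addition $b\le0$ and $|b|+|\sigma|>0$ on
$(0,\infty)$, then $\zeta<\infty$ a.s.\ for every $u_0$ and every solution.

\noindent(2) Suppose that $I(\sqrt{\lambda_*})<\infty$ and that $u_0$ vanishes on
an open interval $U$. Then for every solution and every compact $J\subset U$,
there is almost surely a $t>0$ such that $u=0$ on $[0,t]\times J$.
\end{theorem}

For regular coefficients, the two theorems are complementary.

\begin{corollary}\label{C:Tri}
Assume~\eqref{E:B}, and that near zero $\lambda$ is comparable to a nonincreasing
function. Assume also that either $b^-(z)+|\sigma(z)|=O(z^\gamma)$ for some
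$\gamma\in(0,1]$, or $b^-$ and $|\sigma|$ are nondecreasing near zero. Then
$\lambda^*$ and $\lambda_*$ may be replaced by $\lambda$ in both theorems. In
particular:
\begin{enumerate}
\item[(a)] All solutions with $u_0\not\equiv0$ are a.s.\ strictly positive for all
$t>0$ if and only if $I(\lambda)=\infty$.
\item[(b)] All solutions are a.s.\ strictly positive for $0<t<\zeta$ if and only
if $I(\sqrt\lambda)=\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
Under~\eqref{E:CHT} with $A_1,A_2\ge0$, we have
$\lambda^*(z)=O(|\log z|^{A_1\vee4A_2})$. To see this, split the supremum at
$y=z^2$. So Theorem~\ref{T:Main} contains~\cite[Theorem~3.1]{CHT} and its
endpoints. Condition~\eqref{E:OneSided} holds if near zero
$b(z)=-z|\log z|^{A_1}$ with $A_1\ge0$, or $b(z)=z|\log z|^{A_1}$ with
$0\le A_1\le1$. No modulus of continuity at zero is required of $\sigma$.

We do not prove uniqueness when $I(\sqrt{\lambda^*})<\infty$. In that range,
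solutions exist on a suitable probability space by the usual compactness argument
(see~\cite{MP,Shi}), and Theorem~\ref{T:Converse} applies to each of them. Nor
does that theorem cover positive drifts that violate~\eqref{E:B}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
There are five steps.

\step{1} We prove (1) and (2). Part (1) is Proposition~\ref{P:Pos}(2). Next,
under~\eqref{E:B} alone, every solution vanishes after $\zeta$. Indeed, let
$X(t)=\E[\one_{\{\zeta\le t\}}\int_\T u(t,x)\ud x]$. Integrate the equation from
$\zeta\wedge t$ to $t$ and use Jensen's inequality. This gives
$X(t)\le\int_0^t\omega(X(r))\ud r$, so $X=0$ by Lemma~\ref{L:Osgood}. Part (2) now
follows from Proposition~\ref{P:Pos}(1).

\step{2} We construct the solution when $\inf u_0>0$. For $z\in\R$, let
$b_n(z)=b((z\vee n^{-1})\wedge n)$, and define $\sigma_n$ likewise. These functions
are globally Lipschitz, with linear growth uniformly in $n$. The corresponding
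solutions $u_n$ exist, are unique, and have moments bounded uniformly in $n$;
see~\cite{Wal}. Let $\theta_n$ be the first time at which $u_n$ takes a value
outside $(1/n,n)$. By the usual Gronwall argument, $u_n=u_{n+1}$ up to $\theta_n$.
So the $u_n$ define a positive field $u$ before $\theta=\lim\theta_n>0$.

Put $f=b(u)\one_{\{t<\theta\}}$ and $g=\sigma(u)\one_{\{t<\theta\}}$. They are
predictable, as limits of $b_n(u_n)\one_{\{t\le\theta_n\}}$ and
$\sigma_n(u_n)\one_{\{t\le\theta_n\}}$. By Fatou's lemma, their moments are bounded
on bounded time intervals. Hence the right side of~\eqref{E:Mild} has a continuous
version. It extends $u$ to all times, and follows the heat flow after $\theta$.
This extension is admissible, and Proposition~\ref{P:Pos} applies to it with
$\Lambda=\lambda^*$.

If $\theta<\infty$, continuity forces $u(\theta,\cdot)$ to have a zero. By
Proposition~\ref{P:Pos}(1), $u(\theta,\cdot)\equiv0$, and so $u=0$ from then on.
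Thus $f=b(u)$ and $g=\sigma(u)$ at all times, and $u$ is a solution. Any other
solution agrees with $u$ up to each $\theta_n$, hence up to $\theta$. By Step~1,
either $\theta=\infty$ or both solutions vanish after $\theta$. This proves
uniqueness.

\step{3} Let $u$ be as in Step~2, and let $\tilde u$ be as in (3) with
$\tilde u_0<u_0$ everywhere. We show that $\tilde u\le u$. For large $n$, let $S_n$
be the minimum of $\theta_n$ and the first time at which $u-\tilde u$ has a zero.
Up to $S_n$ we have $0\le\tilde u\le u$ and $1/n\le u\le n$, so
\[
 |b(u)-b(\tilde u)|+|\sigma(u)-\sigma(\tilde u)|\le C_n(u-\tilde u).
\]
This follows from local Lipschitz continuity if $\tilde u\ge1/(2n)$, and from
$u-\tilde u\ge1/(2n)$ otherwise.

Let $w$ equal $u-\tilde u$ up to $S_n$ and follow the heat flow afterwards.
By~\eqref{E:Semi}, $w$ is admissible, with
\[
 f=\big(b(u)-\tilde b(\tilde u)\big)\one_{\{t\le S_n\}}\ge-C_nw,\qquad
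 |g|=|\sigma(u)-\sigma(\tilde u)|\one_{\{t\le S_n\}}\le C_nw.
\]
Proposition~\ref{P:Pos}(2), with constant $\Lambda$, gives $w>0$ everywhere. Hence
$S_n=\theta_n$, and $\tilde u\le u$ up to $\theta$. If $\theta<\infty$, we are in
case (2) and $\tilde u(\theta,\cdot)\equiv0$. Since $\tilde b\le\omega$, Step~1
shows that $\tilde u$ remains zero.

\step{4} For general $u_0$, let $u^\delta$ be the solution with initial condition
$u_0+\delta$. By Step~3, $u^{1/n}$ decreases in $n$ and dominates every $\tilde u$
in (3). Let $\bar u$ be the limit. By Lemma~\ref{L:Mom} and dominated convergence,
$b(u^{1/n})\to b(\bar u)$ and $\sigma(u^{1/n})\to\sigma(\bar u)$ in $L^2(\Omega)$,
pointwise and boundedly on $[0,T]\times\T$. So $\bar u$ satisfies the mild
equation. Its continuous version is the solution required in (3).

\step{5} Assume~\eqref{E:OneSided}, and let $u$ be any solution. Then
$u\le\bar u$. Let $T_n$ be the first time at which $\max\bar u\ge n$. Since $b$ is
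Lipschitz on $[1,n]$, inequality~\eqref{E:OneSided} holds on $[0,n]$ with
$C_n\omega$ in place of $\omega$. By Jensen's inequality,
$X(t)=\E\int_\T(\bar u-u)(t\wedge T_n,x)\ud x$ satisfies
$X(t)\le C_n\int_0^t\omega(X(r))\ud r$. Hence $X=0$, and $u=\bar u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Converse}]
Apply Proposition~\ref{P:Decay} to $[0,T]\times[0,1]$.

\step{1} Let $I(\lambda_*)<\infty$. By~\eqref{E:Sums}, we can choose $n\ge k_0$
with $2\sum_{k\ge n}\tau_k\le T$ and $C\sum_{k\ge n}\eps_k\le\delta$. Let
$u_0\le a=\eps_n^{100}$, and work on $\bigcap_{k\ge n}\Omega_k$.

First, $u<\eps_n$ on $[0,T]\times\T$. Otherwise, at the first time that
$\max u=\eps_n$, all points would be $n$-quiet, and we would get
$\max u\le\eps_{n+1}$. Next, if $u\le\eps_k$ on $[s,T]\times\T$, then all points
with $s+2\tau_k\le t\le T$ are $k$-quiet. By induction, $u\le\eps_{k+1}$ for
$2\sum_{j=n}^k\tau_j\le t\le T$. Hence $u(T,\cdot)\equiv0$.

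\step{2} Assume in addition that $b\le0$ and $|b|+|\sigma|>0$ on $(0,\infty)$. Let
$X_t=\int_\T u(t,x)\ud x$. Then $X_t+\int_0^t\int_\T b^-(u)$ is a nonnegative
continuous martingale. It converges, so its quadratic variation is finite, and
\begin{equation}\label{E:Finite}
 \int_0^\infty\!\!\int_\T\big(b^-(u)+\sigma(u)^2\big)\ud x\ud t<\infty\quad\text{a.s.}
\end{equation}
Also $\P(X_{n-1}>N)\le X_0/N$. Apply Lemma~\ref{L:Mom}(1) conditionally on
$\calF_{n-1}$. On $\{X_{n-1}\le N\}$, the moments of $u$ on
$[n-\frac12,n+1]\times\T$ are then bounded uniformly in $n$. Restart the mild
equation at time $n-\frac12$ and use Kolmogorov's criterion. This shows that the
fields $u(n+\cdot,\cdot)$ are tight in $C([0,1]\times\T)$.

By~\eqref{E:Finite}, both $b$ and $\sigma$ vanish on the range of any limit in
law. Every such limit is therefore zero, so $\max u(n,\cdot)\to0$ in probability.
Step~1, applied conditionally on $\calF_n$, now gives $\P(\zeta<\infty)=1$.

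\step{3} Let $I(\sqrt{\lambda_*})<\infty$. Then $I(\lambda_*)<\infty$, and
$r_n=2\sum_{k\ge n}\rho_k\to0$. Let $u_0=0$ on $[\alpha,\beta]$, and let $t\le T$.
Induction on $k$, shrinking the interval by $2\rho_k$ at each end, shows that on
$\bigcap_{k\ge n}\Omega_k$,
\begin{equation}\label{E:Shrink}
 u\le\eps_n\text{ on }[0,t]\times[\alpha,\beta]\quad\Longrightarrow\quad
 u=0\text{ on }[0,t]\times[\alpha+r_n,\beta-r_n].
\end{equation}
Choose $J\subset(\alpha,\beta)$ with $[\alpha,\beta]\subset U$. By the
Borel--Cantelli lemma, there is a.s.\ an $n$ such that
$J\subset[\alpha+r_n,\beta-r_n]$ and $\bigcap_{k\ge n}\Omega_k$ occurs. By
continuity, the left side of~\eqref{E:Shrink} holds for small $t>0$. This
proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Tri}]
Put $\gamma=1$ in the monotone case. For small $z$ we have
$\lambda_*(z)\ge c\lambda(z)$. In the supremum defining $\lambda^*(z)$, the values
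$y\ge z^{1/\gamma}$ contribute at most $C\lambda(z^{1/\gamma})$. The values
$y\le z^{1/\gamma}$ contribute at most a constant in the first case, and at most
$\lambda(z)$ in the monotone case. Hence $\lambda^*(z)\le C\lambda(z^{1/\gamma})$.
The substitution $z\mapsto z^{1/\gamma}$ does not affect the convergence of either
integral, so the theorems apply with $\lambda$. Statements (a) and (b) follow.
\end{proof}

\section{Two complements}\label{S:Two}

\subsection{The compact support property on the real line}

Let $D=\R$. We say that a solution has the \emph{compact support property} if
almost surely, for every $T$, there is $L$ such that $u(t,x)=0$ for $t\le T$ and
$|x|\ge L$.

\begin{theorem}\label{T:Line}
Let $u$ be a solution on $\R$ with $u_0\not\equiv0$.

\noindent(1) If $I(\lambda^*)=\infty$, then $u>0$ on $(0,\infty)\times\R$ a.s.

\noindent(2) If $I(\sqrt{\lambda^*})=\infty$, then almost surely $u(t,\cdot)$ is
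everywhere positive at every $t>0$ at which it is not identically zero. In
particular, the compact support property fails.

\noindent(3) If $I(\sqrt{\lambda_*})<\infty$, condition~\eqref{E:B} holds and
$u_0$ has compact support, then $u$ has the compact support property.
\end{theorem}

In~\cite{HKY}, $b\equiv0$, $\sigma$ is nondecreasing, and $\sigma(z)/z$ is positive
and nonincreasing near zero. Then $\lambda^*$ and $\lambda_*$ are both comparable
to $(\sigma(z)/z)^4$ near zero. So, for nonzero compactly supported data, the
compact support property holds if and only if~\eqref{E:HKY} does.

\begin{proof}
Parts (1) and (2) are contained in Proposition~\ref{P:Pos}. For (3), fix $T$. By
Jensen's inequality,
\[
 \E u(t,x)\le G_tu_0(x)+\int_0^t\!\!\int G_{t-s}(x-y)\,\omega\big(\E u(s,y)\big)\ud y\ud s.
\]
By Fatou's lemma, the bounded function $Y(t)=\limsup_{|x|\to\infty}\E u(t,x)$
satisfies $Y(t)\le\int_0^t\omega(Y(s))\ud s$. So $Y=0$. Together with
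Lemma~\ref{L:Mom}(2), this shows that the maximum of $u$ over
$[0,T]\times[L,L+1]$ tends to zero in probability as $L\to\infty$.

Let $\theta_L$ be the infimum of the times at which $u$ is nonzero somewhere on
$[L+\frac13,L+\frac23]$. The constants in Proposition~\ref{P:Decay} do not depend
on the position of $J$. Hence~\eqref{E:Shrink} gives
$\limsup_L\P(\theta_L<T)\le C\sum_{k\ge n}\eps_k$ for all large $n$. That is,
$\P(\theta_L<T)\to0$.

Let $\phi$ be a smooth probability density that vanishes to the left of
$L+\frac13$ and is a positive multiple of $e^{-2x}$ to the right of $L+\frac23$.
Before $\theta_L$ we have $\frac12\int\phi''u=2\int\phi u$. For large $L$, the
function $X(t)=\E\int\phi(x)u(t\wedge\theta_L,x)\ud x$ therefore satisfies
\[
 X(t)\le\int_0^t\big(2X(s)+\omega(X(s))\big)\ud s\le C\int_0^t\omega(X(s))\ud s.
\]
So $X=0$. Thus $u=0$ on $[0,T]\times[L+1,\infty)$ almost surely on
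$\{\theta_L\ge T\}$. The negative half-line is treated in the same way.
\end{proof}

\subsection{Nonuniqueness for initial conditions with zeros}

One might expect that growth bounds and local Lipschitz continuity suffice for
uniqueness from every $u_0\ge0$. They do not, even under the hypotheses
of~\cite{CHT}. The example has $\sigma\equiv0$; we do not know whether there is
one with nondegenerate noise.

\begin{theorem}\label{T:NonUnique}
There are a nondecreasing function $b$ with $z\le b(z)\le3z$, Lipschitz on
$[\delta,\infty)$ for every $\delta>0$, and a Lipschitz function $u_0\ge0$ on
$\T$, such that~\eqref{E:SHE} with $\sigma\equiv0$ has two different solutions.
\end{theorem}

\begin{proof}
For $n\ge n_0$, with $n_0$ a large absolute constant, let $z_n=2^{-2^n}$ and
$x_n=2^{-n}$. Let $\phi(x)=1\wedge(2-|x|)^+$. For
$a\in\mathcal A=\prod_{n\ge n_0}[\frac12,1]$ and $x\in[0,1)$, define
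\[
 u_0^a(x)=\sum_na_nz_n\,\phi\Big(\frac{x-x_n}{z_n}\Big),\qquad
 b(z)=z+\sum_nz_n\Big(1\wedge\frac{(z-z_n)^+}{\alpha_n}\Big).
\]
The numbers $\alpha_n\in(0,z_n]$ will be chosen in Step~3. No constant below
depends on them, or on $a$. The function $b$ has the stated properties, and
$u_0^a$ is $1$-Lipschitz.

Suppose, for a contradiction, that for every $a$ the solution $u=u^a$ given by
Theorem~\ref{T:Main} is unique. It is deterministic and satisfies
$e^tG_tu_0^a\le u\le e^{3t}G_tu_0^a$. Since $b(u)$ is bounded for $t\le1$, these
solutions have a common modulus of continuity on $[0,1]\times\T$. By the
Arzel\`a--Ascoli theorem and uniqueness, $a\mapsto u^a$ is continuous for the
product topology.

\step{1} We locate the maximum of $u$ on
$Q_n=[0,z_n^2]\times[x_n-3z_n,x_n+3z_n]$. All other bumps are at distance at least
$2^{-n-2}$. So, on $Q_n$,
\[
 e^tv\le\frac u{a_nz_n}\le e^{3t}v+o(z_n^4),\qquad
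 v(t,x)=(p_{t/z_n^2}*\phi)\Big(\frac{x-x_n}{z_n}\Big)\le1.
\]
The middle quantity is at least $1+z_n^3/2$ at $(z_n^3,x_n)$. It is smaller than
this for $t\le z_n^3/10$. It is smaller than $1$ if $t\ge z_n^2/2$ or
$|x-x_n|\ge2z_n$, because there $v\le1-c$ for an absolute $c>0$. Hence
$M_n(a)=\max_{Q_n}u/(a_nz_n)$ lies in $[1,2]$. The maximum is attained at a point
$(t_n,y_n)$ with $z_n^3/10\le t_n\le z_n^2/2$ and $|y_n-x_n|\le2z_n$.

\step{2} By the Schauder--Tychonoff theorem, the continuous map
$a\mapsto(1/M_n(a))_n$ has a fixed point in $\mathcal A$. For this $a$,
\[
 \max_{Q_n}u=u(t_n,y_n)=z_n\qquad\text{for every }n.
\]
By the common modulus of continuity, $z_n/2\le u\le z_n$ on a neighborhood of
$(t_n,y_n)$ in $Q_n$ whose size depends only on $n$. On this range,
$b(z)=z+\sum_{j>n}z_j$. Interior estimates for the heat equation bound the second
derivatives of $u$, and its gradient vanishes at $(t_n,y_n)$. So there are
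$r_n,C_n>0$, depending only on $n$, such that for $|s|,|y|\le r_n$ the point
$(t_n+s,y_n+y)$ lies in $Q_n$ and
\begin{equation}\label{E:Touch}
 z_n-C_n(s^2+y^2)\le u(t_n+s,y_n+y)\le z_n.
\end{equation}

\step{3} Let $u^\delta$ start from $u_0^a+\delta$, and let $w=u^\delta-u\ge0$.
Since $b$ is nondecreasing, $w$ solves the heat equation with the nonnegative
source $b(u^\delta)-b(u)$. In particular, $\min_xw(t,x)$ is nondecreasing in $t$
and at least $\delta$.

Suppose that $\min_xw(t_n,x)\ge2\alpha_n$. Let
$\beta=\min\{r_n,\frac14,z_n/(20C_n)\}$ and
\[
 P=\{(t_n+s,y_n+y):0\le s\le\beta^2,\ |y|\le\beta\sqrt s\}.
\]
We claim that $u^\delta>z_n+\alpha_n$ on $P$. This is true at $s=0$. If it is true
before time $t_n+s$, the source is at least $z_n$ on that part of $P$. Then, for
$|y|\le\beta\sqrt s$,
\begin{align*}
 w(t_n+s,y_n+y)&\ge2\alpha_n+z_n\int_{s/4}^{3s/4}\!\!\int_{|y'|\le\beta\sqrt r}p_{s-r}(y-y')\ud y'\ud r\\
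 &\ge2\alpha_n+\frac{z_n\beta s}{10}\ \ge\ 2\alpha_n+C_n(s^2+y^2).
\end{align*}
By~\eqref{E:Touch}, $u^\delta\ge z_n+2\alpha_n$ at these points. The claim follows
by continuity.

The source is therefore at least $z_n$ on all of $P$, and
\[
 \min_xw(2z_n^2,x)\ge d_n:=z_n|P|\min\{G_t(x):z_n^2\le t\le2z_n^2,\ x\in\T\}>0.
\]
The number $d_n$ depends only on $n$, so we may choose
$\alpha_n=z_n\wedge(d_{n+1}/2)$. Since $2z_{n+1}^2\le t_n$, the inequality
$\min_xw(t_n,x)\ge2\alpha_n$ passes from $n+1$ to $n$. It holds for large $n$
because $w\ge\delta$. Hence it holds for $n_0$, and $w(1,\cdot)\ge d_{n_0}$ for
every $\delta>0$. But $u^{1/j}$ converges to a solution as $j\to\infty$, by
Step~4 of the proof of Theorem~\ref{T:Main}. This solution differs from $u$, a
contradiction.
\end{proof}

\appendix
\section{Appendix}\label{S:App}

The first lemma bounds the density of a Brownian bridge. The same factorization
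underlies the moment estimates in~\cite{CD}.

\begin{lemma}\label{L:Bridge}
Fix $(t,x)$. For $q<r<t$, put $\psi_r(y)=G_{t-r}(x-y)$ and
$\kappa(q,r)=1+(r-q)^{-1/2}+(t-r)^{-1/2}$. For $z\in D$ and $\phi\ge0$,
\[
 \int_D\psi_r(y)^2G_{r-q}(y-z)^2\ud y\le\kappa(q,r)\psi_q(z)^2,\qquad
 \|\psi_r\,G_{r-q}\phi\|_{L^2(D)}^2\le\kappa(q,r)\Big(\int_D\psi_q\phi\Big)^2.
\]
\end{lemma}

\begin{proof}
The function $y\mapsto\psi_r(y)G_{r-q}(y-z)/\psi_q(z)$ is a probability density.
On $\R$ it is Gaussian, with variance $\nu$ given by
$\nu^{-1}=(r-q)^{-1}+(t-r)^{-1}$. On $\T$ it is a mixture of periodizations of such
Gaussians. In both cases it is at most $1+(2\pi\nu)^{-1/2}\le\kappa(q,r)$. Both
bounds now follow from $\|F\|_{L^2}^2\le\|F\|_{L^\infty}\|F\|_{L^1}$.
\end{proof}

\begin{lemma}[Osgood]\label{L:Osgood}
If $X\ge0$ is measurable and locally bounded, and
$X(t)\le C\int_0^t\omega(X(s))\ud s$ for all $t\ge0$, then $X=0$.
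\end{lemma}

\begin{proof}
The function $Y(t)=\delta+C\int_0^t\omega(X(s))\ud s$ satisfies
$Y'\le C\omega(Y)$ a.e. So $\int_\delta^{Y(t)}\ud z/\omega(z)\le Ct$. Let
$\delta\downarrow0$ and use $\int_0\ud z/\omega(z)=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Mom}]
Let $\theta_n=\inf\{t:\sup_xe^{-|x|}u(t,x)>n\}$, and fix $x_0$. The function
$Y(t)=\sup_xe^{-2|x-x_0|}\|u(t,x)\one_{\{t<\theta_n\}}\|_p^2$ is bounded. The
Burkholder--Davis--Gundy and Minkowski inequalities give
\[
 Y(t)\le C+C\int_0^t(t-s)^{-1/2}Y(s)\ud s,
\]
with $C$ independent of $n$ and $x_0$. H\"older's inequality turns this into
$Y(t)^3\le C+C\int_0^tY(s)^3\ud s$. By Gronwall's lemma, and on letting
$n\to\infty$, the $p$-th moments of $u$ are bounded on $[0,T]\times D$.

Now let $Y(t)=\sup_x\|1+u(t,x)\|_p^2/(1+G_tu_0(x))^2$. The same inequalities and
Lemma~\ref{L:Bridge} give $Y(t)\le C+C\int_0^t\kappa(0,s)Y(s)\ud s$, where $C$
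depends only on $p,T,K$. H\"older's inequality and Gronwall's lemma prove (1).

Since $f$ and $g$ have bounded moments, the usual heat kernel increment
bounds~\cite{Wal} give
$\|\xi(t,x)-\xi(t',x')\|_p\le C(|t-t'|^{1/4}+|x-x'|^{1/2})$ on $[0,T]\times J$.
Kolmogorov's criterion proves (2).
\end{proof}

\end{document}
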